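\documentclass[12pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}_{d,\alpha}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
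\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Weyl asymptotics for the nonlocal Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the two-term Weyl law for the fractional Laplacian with the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci on smooth bounded sets with non-periodic billiards. For all smooth bounded sets we obtain a remainder of boundary order and the two-term law in the mean. The second term is positive when the order of the operator is close to $2$ and negative when the order is small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

\subsection{Motivation}

Let $d\ge2$ and $0<\alpha<2$. The fractional Laplacian $(-\Delta)^{\alpha/2}$ on $\R^d$ has the kernel
\[
\nu(x,y)=\mathcal A_{d,\alpha}|x-y|^{-d-\alpha},\qquad
\mathcal A_{d,\alpha}=\frac{2^\alpha\Gamma((d+\alpha)/2)}{\pi^{d/2}|\Gamma(-\alpha/2)|}.
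\]
With an open set $D\subset\R^d$ one associates the Servadei--Valdinoci form
\[
\E_D[v]:=\frac12\iint_{\R^d\times\R^d\setminus D^c\times D^c}|v(x)-v(y)|^2\nu(x,y)\dd x\dd y .
\]
Its natural boundary condition is the vanishing of the \emph{nonlocal normal derivative} of Dipierro, Ros-Oton and Valdinoci \cite{DRV}. The corresponding eigenvalue problem is
\begin{equation}\label{e.problem}
\begin{cases}
(-\Delta)^{\alpha/2}u(x)=\lambda u(x), & x\in D,\\[2pt]
\int_D(u(x)-u(y))\nu(x,y)\dd y=0, & x\notin\overline D.
\end{cases}
\end{equation}
For bounded smooth $D$ its eigenvalues form a sequence $0=\lambda_1<\lambda_2\le\ldots\to\infty$ \cite[Theorem 3.11]{DRV}. The problem describes an $\alpha$-stable particle which, having jumped to $z\notin D$, is sent back to $D$ with density proportional to $\nu(z,\cdot)$; see Vondra\v cek \cite{V}. Bogdan, Fafu\l a and Sztonyk \cite{BFS} constructed such a process for the half-line, found its lifetime, proved a Hardy inequality, and named smooth sets in $\R^d$ as the next case. For such sets we now have optimal boundary regularity \cite{DRVW}, two-sided heat kernel bounds \cite{CKSV}, and the failure of the Szeg\H o--Weinberger inequality for $\lambda_2$ \cite{BP}.

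In this paper we determine how the boundary affects the spectrum of \eqref{e.problem}. For the Laplacian this is the subject of Weyl's conjecture: the number of eigenvalues below $k^2$ should be
\begin{equation}\label{e.classical}
W_d|D|k^d\pm\tfrac14W_{d-1}|\partial D|k^{d-1}+o(k^{d-1}),
\end{equation}
with plus for the Neumann and minus for the Dirichlet condition. Here $W_d$ is $(2\pi)^{-d}$ times the volume of the unit ball of $\R^d$. Ivrii \cite{I80} proved \eqref{e.classical} when periodic billiard trajectories have measure zero. For the fractional Laplacian with the \emph{Dirichlet} condition, the first term is due to Blumenthal and Getoor \cite{BG}. The second term was found for the heat trace by Ba\~nuelos and Kulczycki \cite{BK}, for sums of eigenvalues by Frank and Geisinger \cite{FG}, and for the counting function by Ivrii \cite{I16}. The last paper lists a Neumann counterpart, defined by mirror extension, among its open problems. For \eqref{e.problem} we know of no earlier result on the remainder or on the second term, even in an averaged sense.

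The tools of the Dirichlet case are missing here. The half-line problem has no known diagonalization like that of Kwa\'snicki \cite{K}, the effective jump kernel in $D$ blows up at the boundary \cite{A}, and solutions may oscillate there like $r^a\cos(b\log r)$ \cite{DRVW}. We therefore never propagate waves by the nonlocal operator. We show that, at wavelength $h$, its resolvent differs from a function of the classical Dirichlet Laplacian essentially by an operator of rank $O(h^{1-d})$ living in a layer of width $O(h)$. Then we count the eigenvalues which this perturbation moves across a given level. On wave packets the relevant operator is triangular along billiard orbits, so without periodic orbits only its diagonal part, given by the half-space, contributes to traces.

Several ingredients are classical. We use the piecewise polynomial approximation of Birman and Solomyak \cite{BS}, a Morawetz multiplier \cite{M}, and Gaussian beams \cite{R}. The Birman--Schwinger principle was applied to a semiclassical boundary problem by Hassell and Ivrii \cite{HI}, and our Poisson averaging of eigenvalue counts is related to Pushnitski's representation of the spectral shift function \cite{P}.

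The rest of this section contains the results and the tools we quote. In Section~\ref{s.half} we study the half-space and the coefficient of the second term. Section~\ref{s.layer} reduces the problem to perturbations of finite rank, and Section~\ref{s.packets} computes the traces that we need. The asymptotic formulas are proved in Section~\ref{s.asym}.

\subsection{Main results}

From now on $D\subset\R^d$ is a bounded open set with $C^\infty$ boundary $\Sigma$, and $N(\lambda):=\#\{j:\lambda_j<\lambda\}$. We call $D$ \emph{non-periodic} if its periodic billiard trajectories have measure zero; see Section~\ref{ss.billiards}. This is so for strictly convex analytic sets \cite[Section 1.3]{SV}, in particular for balls, and for generic smooth sets \cite{PS}.

The Fourier transform along the boundary turns the Neumann problem in a half-space into a family of operators $\sa(\eta)$, $\eta\in\R^{d-1}$, on $L^2(0,\infty)$; see \eqref{e.fiber}. Let $\partial_0^2$ and $\partial_1^2$ be the second derivative on $(0,\infty)$ with the Dirichlet and the Neumann condition, respectively, and let $\sa_j(\eta):=(|\eta|^2-\partial_j^2)^{\alpha/2}$. We define
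\begin{equation}\label{e.B}
\B:=-\frac14+\frac{(2\pi)^{1-d}}{W_{d-1}\,\Gamma(1+\frac{d-1}{\alpha})}\int_{\R^{d-1}}\tr\big(e^{-\sa(\eta)}-e^{-\sa_0(\eta)}\big)\dd\eta
\end{equation}
and
\[
\mathcal W(\lambda):=W_d|D|\,\lambda^{d/\alpha}+\B W_{d-1}|\Sigma|\,\lambda^{(d-1)/\alpha}.
\]

\begin{theorem}[Two-term Weyl law]\label{t.main}
If $D$ is non-periodic, then
\[
N(\lambda)=\mathcal W(\lambda)+o\big(\lambda^{(d-1)/\alpha}\big),\qquad\lambda\to\infty.
\]
\end{theorem}

The proof of Theorem~\ref{t.main} ends the paper. The next result makes no assumption on the billiard.

\begin{theorem}\label{t.all}
As $\lambda\to\infty$, we have $N(\lambda)=W_d|D|\lambda^{d/\alpha}+O(\lambda^{(d-1)/\alpha})$ and, for every $p>0$,
\[
\int_0^\lambda(\lambda-s)^{p-1}\big(N(s)-\mathcal W(s)\big)\dd s=o\big(\lambda^{p+(d-1)/\alpha}\big).
\]
\end{theorem}

Theorem~\ref{t.all} is proved in Section~\ref{ss.all}.

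\begin{theorem}\label{t.sign}
We have $-\frac14<\B<\frac14$. Moreover,
\[
\lim_{\alpha\to2}\B=\frac14\qquad\text{and}\qquad\limsup_{\alpha\to0}\B<0 .
\]
\end{theorem}

Theorem~\ref{t.sign} is proved in Section~\ref{ss.sign}. Thus the coefficient lies strictly between the two classical values in \eqref{e.classical} and takes both signs. We do not locate the change of sign.

Here are some consequences. For small $\alpha$, the Neumann form of P\'olya's inequality, $N(\lambda)\ge W_d|D|\lambda^{d/\alpha}$, fails for every $D$, and it fails for all large $\lambda$ if $D$ is non-periodic. For $\alpha$ close to $2$ and non-periodic $D$ it holds for all large $\lambda$. See \cite{KLS} for the Dirichlet problem. Whenever $\B\ne0$, the remainder in Theorem~\ref{t.all} is sharp and the spectrum determines $|D|$ and $|\Sigma|$. By the isoperimetric inequality, a smooth set with the spectrum of a ball is then a ball.

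\subsection{Notation}

Functions are complex-valued and $\|\cdot\|$ is the $L^2$ norm or the operator norm. We write $X[u]$ for the quadratic form of a self-adjoint operator $X$, $\|X\|_1$ for the trace norm, and $\nn(E;X)$ for the number of eigenvalues of a compact self-adjoint $X$ which are greater than $E>0$. Constants $C,c>0$, and those implied by $\lesssim$, may depend on $d,\alpha,D$ and on the indicated parameters, but never on the small parameter $h$. We put
\[
g(s):=\frac1{1+s^{\alpha/2}},\qquad s\ge0,
\]
and always write $E\in(0,1)$ as $E=g(\kappa^2)$ with $\kappa>0$. The function $g$ is completely monotone, so it is the Laplace transform of a probability measure on $[0,\infty)$.

\subsection{The Neumann operator}

Let $U$ be a bounded smooth open set or the region above a Lipschitz graph, and let $\nu(z,U):=\int_U\nu(z,y)\dd y$. Among the extensions $v$ of $u\in L^2(U)$, the one given by $v(z)=\nu(z,U)^{-1}\int_Uu(y)\nu(z,y)\dd y$ for $z\notin\overline U$ minimizes $\E_U[v]$. The minimum equals
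\[
\frac12\iint_{U\times U}|u(x)-u(y)|^2J_U(x,y)\dd x\dd y,\qquad
J_U(x,y):=\nu(x,y)+\int_{U^c}\frac{\nu(x,z)\nu(z,y)}{\nu(z,U)}\dd z;
\]
compare \cite{A}. By Fatou's lemma this form is closed on its maximal domain in $L^2(U)$. Let $A_U$ be its operator. The eigenvalues of $A_D$ are the numbers $\lambda_j$.

For functions on $\R^d$ and $\lambda>0$ put $\|v\|_{U,\lambda}^2:=\lambda\int_U|v|^2+\E_U[v]$ and $\|v\|_U:=\|v\|_{U,1}$. For $f\in L^2(U)$, the minimal extension $u$ of $(1+A_U)^{-1}f$ satisfies $\langle u,v\rangle_U=\int_Uf\bar v$ whenever $\|v\|_U<\infty$, and
\begin{equation}\label{e.var}
\langle(\lambda+A_U)^{-1}f,f\rangle=\sup_v\frac{|\int_Uf\bar v|^2}{\|v\|_{U,\lambda}^2}.
\end{equation}
It is convenient to write
\begin{equation}\label{e.onesided}
\E_U[v]=\int_U\int_{\R^d}\big(1-\tfrac12\ind_U(y)\big)|v(x)-v(y)|^2\nu(x,y)\dd y\dd x .
\end{equation}
If $H_U$ is the Dirichlet Laplacian, taken with the positive sign, then
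\begin{equation}\label{e.navier}
A_U\le H_U^{\alpha/2}.
\end{equation}
Indeed, extend $u$ by zero and combine the inequality $(\tau+H_U)^{-1}\le\ind_U(\tau-\Delta)^{-1}\ind_U$ with
\begin{equation}\label{e.stieltjes}
s^{\alpha/2}=c\int_0^\infty\Big(1-\frac\tau{\tau+s}\Big)\tau^{\alpha/2-1}\dd\tau ;
\end{equation}
compare \cite[Section 6]{FG}.

\subsection{Billiards and the Dirichlet Laplacian}\label{ss.billiards}

Let $\bn(q)$ be the inner unit normal at $q\in\Sigma$. We denote by $\rho=(q,\eta)$ a point $q\in\Sigma$ with a tangent vector $\eta\in T_q\Sigma\subset\R^d$, and put $\mathrm d\rho=\mathrm dq\dd\eta$. Fix $\kappa>0$. If $|\eta|<\kappa$, consider the ray from $q$ with velocity $\eta+\sqrt{\kappa^2-|\eta|^2}\,\bn(q)$. For a.e.\ $\rho$ it is transversal to $\Sigma$ at its first return $q'$. Then the \emph{billiard map} is defined by $\beta\rho=(q',\eta')$, where $\eta'$ is the component of the velocity tangent at $q'$. This map is injective and preserves $\mathrm d\rho$ \cite[Chapter 6]{CFS}. We say that $D$ is non-periodic if the periodic points of $\beta$ form a null set. This does not depend on $\kappa$.

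Let $N_0(k)$ be the number of eigenvalues of $H_D$ below $k^2$. By Seeley \cite{S},
\begin{equation}\label{e.seeley}
N_0(k)=W_d|D|k^d+O(k^{d-1}).
\end{equation}
By Ivrii \cite{I80}, see also \cite[Section 1.6]{SV}, for non-periodic $D$,
\begin{equation}\label{e.ivrii}
N_0(k)=W_d|D|k^d-\tfrac14W_{d-1}|\Sigma|k^{d-1}+o(k^{d-1}).
\end{equation}
For every $D$ we have \cite{MS}
\begin{equation}\label{e.heat}
\tr e^{-\tau H_D}=(4\pi\tau)^{-d/2}|D|-\big(\tfrac14+o(1)\big)(4\pi\tau)^{-(d-1)/2}|\Sigma|,\qquad\tau\to0 .
\end{equation}
We also use Weyl's law on $\Sigma$: the number of eigenvalues of $-\Delta_\Sigma$ up to $k^2$ is $(1+o(1))W_{d-1}|\Sigma|k^{d-1}$.

\subsection{The spectral shift function}\label{ss.ssf}

Let $X,Y$ be bounded self-adjoint operators with $X-Y$ of trace class. The following facts are due to Krein; see \cite[Chapter 8]{Y}. There is a unique integrable function $\xi=\xi(\cdot\,;X,Y)$, vanishing outside the convex hull of the two spectra, such that
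\[
\tr(\varphi(X)-\varphi(Y))=\int\varphi'(E)\xi(E)\dd E,\qquad\varphi\in C^\infty(\R).
\]
In particular $\xi(\cdot\,;X,Z)=\xi(\cdot\,;X,Y)+\xi(\cdot\,;Y,Z)$, and $\xi(\varphi(E);\varphi(X),\varphi(Y))=\xi(E;X,Y)$ if $\varphi$ is smooth with $\varphi'>0$ (the \emph{invariance principle}). We have $\int|\xi|\le\|X-Y\|_1$. If $X\ge Y$, then $0\le\xi\le\rank(X-Y)$. If $X,Y\ge0$ are compact, then $\xi(E)=\nn(E;X)-\nn(E;Y)$ for a.e.\ $E>0$. Finally,
\begin{equation}\label{e.krein}
\det\big(1+(X-Y)(Y-z)^{-1}\big)=\exp\int\frac{\xi(E)}{E-z}\dd E,\qquad\im z\ne0 .
\end{equation}
By Kostrykin \cite{Ko}, the function $s\mapsto\int_E^\infty\xi(E';Y+s(X-Y),Y)\dd E'$ is convex for every $E$.

We also use the Birman--Schwinger principle. If $Y\ge0$ and $W$ are compact, $\gamma>0$, and $E>0$ is not an eigenvalue of $Y$, then
\begin{equation}\label{e.BS}
\nn(E;Y+\gamma W^*W)-\nn(E;Y)=\nn\big(1/\gamma;\,W(E-Y)^{-1}W^*\big).
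\end{equation}

\section{The half-space}\label{s.half}

In this section we place the Neumann operator of a half-space between two explicit operators and study the constant $\B$.

\subsection{Comparison by reflection}

Let $\HH=\{x\in\R^d:x_d>0\}$. The kernel $J_\HH$ is invariant under translations along $\partial\HH$. By Plancherel's theorem, $A_\HH$ is the direct integral of the operators $\sa(\eta)$ on $L^2(0,\infty)$ given by the closed forms
\begin{equation}\label{e.fiber}
\sa(\eta)[w]=\frac12\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^{d-1}}|w(r)-e^{i\eta\cdot z}w(s)|^2J_\HH\big((0,r),(z,s)\big)\dd z\dd r\dd s .
\end{equation}
Each of $\sa(\eta),\sa_0(\eta),\sa_1(\eta)$ depends only on $|\eta|$. Replacing $\eta$ by $s\eta$ multiplies it by $s^\alpha$ and conjugates it by the unitary dilation $w\mapsto s^{1/2}w(s\,\cdot)$. Hence the resolvents are strongly continuous in $\eta\ne0$, and an inequality between direct integrals of such homogeneous families holds on every fiber with $\eta\ne0$.

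The next lemma rests on reflection positivity; compare \cite{FL}, and see \cite{MN} for other properties of these forms. The constant
\[
\varrho:=\Gamma\big(\tfrac{\alpha+1}2\big)^2/\,\Gamma(\alpha)\le1
\]
is the one which appears in the Hardy inequality of \cite[Theorem 1.1]{BFS}.

\begin{lemma}\label{l.reflection}
For $\eta\ne0$ we have $\sa_1(\eta)\le\sa(\eta)\le\sa_0(\eta)$, and the three operators are different. If $\alpha<1$, then
\begin{equation}\label{e.convex}
\sa(\eta)\ge\tfrac{1+\varrho}2\,\sa_1(\eta)+\tfrac{1-\varrho}2\,\sa_0(\eta).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is \eqref{e.navier}. Let $y^*$ be the mirror image of $y$ in $\partial\HH$ and $k(x,y):=\nu(x,y^*)$. All integrals below are over $\HH$. For $v$ on $\R^d$ put $u=v|_\HH$ and $w(y)=v(y^*)$. Then
\begin{equation}\label{e.split}
\E_\HH[v]=\frac12\iint|u(x)-u(y)|^2\nu(x,y)+\iint|u(x)-w(y)|^2k(x,y).
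\end{equation}
The direct integrals of $\sa_1$ and $\sa_0$ correspond to the even and the odd extension. Their forms are obtained by replacing the last term in \eqref{e.split} with $\frac12\iint|u(x)\mp u(y)|^2k(x,y)$, respectively.

By \eqref{e.stieltjes}, $k=c\int_0^\infty k_\tau\,\tau^{\alpha/2}\dd\tau$, where $k_\tau(x,y)=(\tau-\Delta)^{-1}(x,y^*)$. The tangential Fourier transform of $k_\tau$ is $e^{-b(x_d+y_d)}/(2b)$ with $b=(\tau+|\eta|^2)^{1/2}$. So the operator $K_\tau$ with kernel $k_\tau$ is nonnegative. By the Schur test $K_\tau\le m_\tau$, where $m_\tau:=K_\tau1\le1/\tau$. Let $u\in L^2(\HH)$ and $\E_\HH[v]<\infty$. Then $u,w\in L^2(m_\tau)$ for a.e.\ $\tau$, and
\begin{align*}
\iint|u(x)-w(y)|^2k_\tau-\frac12\iint|u(x)-u(y)|^2k_\tau
&=K_\tau[u]-2\re\langle K_\tau u,w\rangle+\int m_\tau|w|^2\\
&\ge K_\tau[u-w]\ge0 .
\end{align*}
Integrating in $\tau$ we get $\sa\ge\sa_1$.

If $\sa(\eta)=\sa_j(\eta)$ for one $\eta\ne0$, then this holds for all $\eta\ne0$. Testing on functions with disjoint supports gives $J_\HH=\nu\pm k$. This is impossible, since $J_\HH(x,y)\to\infty$ as $x$ tends to a boundary point with $y$ fixed, by Fatou's lemma.

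Now let $\alpha<1$. Let $K\ge0$ be the operator with kernel $k$, and $m:=K1=cx_d^{-\alpha}$. We have shown that the even extension of $u$ has finite energy on $\R^d$. By the fractional Hardy inequality on lines \cite{H}, $u\in L^2(m)$, and so $w\in L^2(m)$. Euler's beta integral shows that $f(x)=x_d^{(\alpha-1)/2}$ satisfies $Kf=\varrho mf$. Thus $K\le\varrho m$ by the Schur test, and
\[
2\re\langle Ku,w\rangle\le\varrho K[u]+\varrho^{-1}K[w]\le\varrho K[u]+\int m|w|^2.
\]
The last term of \eqref{e.split} is therefore at least $\int m|u|^2-\varrho K[u]$. For $\sa_1$ and $\sa_0$ the corresponding term is $\int m|u|^2\mp K[u]$. This proves \eqref{e.convex}.
\end{proof}

\subsection{The spectral shift}

Put
\[
\st(\eta):=(1+\sa(\eta))^{-1},\qquad\st_j(\eta):=(1+\sa_j(\eta))^{-1},\qquad\sv(\eta):=\st(\eta)-\st_0(\eta).
\]
By Lemma~\ref{l.reflection}, $\st_0(\eta)\le\st(\eta)\le\st_1(\eta)\le g(|\eta|^2)$.

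\begin{lemma}\label{l.shift}
For $\eta\ne0$ we have $\tr\sv(\eta)\le\frac12$. There is a function $\vartheta:(0,\infty)\to[0,\frac12]$, vanishing on $(1,\infty)$, such that $\xi(E;\st(\eta),\st_0(\eta))=\vartheta(|\eta|/\kappa)$ for a.e.\ $E\in(0,1)$. Furthermore,
\begin{equation}\label{e.theta}
\theta:=\B+\frac14=(d-1)\int_0^1\vartheta(s)s^{d-2}\dd s\in\big(0,\tfrac12\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $e^{\tau\partial_1^2}-e^{\tau\partial_0^2}$ has the kernel $2(4\pi\tau)^{-1/2}e^{-(r+s)^2/4\tau}$. It is of trace class, its trace norm does not depend on $\tau$, and its trace is $\frac12$. The powers $g^n$ are completely monotone, so $\tr(\st_1^n-\st_0^n)=\frac12g(|\eta|^2)^n$ for $n\ge1$. Hence $\xi(\cdot\,;\st_1,\st_0)$ equals $\frac12$ on $(0,g(|\eta|^2))$ and $0$ elsewhere. It follows that $\tr\sv\le\frac12$ and $0\le\xi(\cdot\,;\st,\st_0)\le\xi(\cdot\,;\st_1,\st_0)$. Homogeneity and the invariance principle show that $\xi(E;\st(\eta),\st_0(\eta))$ depends only on $|\eta|/\kappa$, which defines $\vartheta$.

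The trace formula with $\varphi(E)=e^{1-1/E}$ gives
\[
\tr\big(e^{-\sa(\eta)}-e^{-\sa_0(\eta)}\big)=\int_0^\infty\vartheta(|\eta|\lambda^{-1/\alpha})e^{-\lambda}\dd\lambda .
\]
Integrating in $\eta$ and using \eqref{e.B}, we get the formula for $\theta$. If $\theta=0$ or $\theta=\frac12$, then the nonnegative operator $\st-\st_0$ or $\st_1-\st$ has trace zero. This contradicts Lemma~\ref{l.reflection}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.sign}}\label{ss.sign}

The first assertion follows from \eqref{e.theta}. In the rest of the proof $|\eta|=1$.

Let $\alpha\to2$ and $w\in C_c^\infty[0,\infty)$. Using even extensions in \eqref{e.split} and passing to fibers, we obtain
\begin{align*}
\sa[w]-\sa_1[w]&\le\frac12\iiint|w(r)-e^{i\eta\cdot z}w(s)|^2\nu\big((0,r),(z,-s)\big)\dd z\dd r\dd s\\
&\le C(w,d)\,\mathcal A_{d,\alpha}\int_{\R^d}\frac{1\wedge|x|^3}{|x|^{d+\alpha}}\dd x .
\end{align*}
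This tends to $0$ because $\mathcal A_{d,\alpha}\to0$. Also $\sa_1[w]\le\|w\|^2+\|w'\|^2$. We insert this into $\st[f]\ge2\re\langle f,w\rangle-\|w\|^2-\sa[w]$ and take the supremum over $w$ to get $\liminf\st[f]\ge(2-\partial_1^2)^{-1}[f]$. Since $\st_0\to(2-\partial_0^2)^{-1}$, Fatou's lemma gives
\[
\liminf_{\alpha\to2}\tr\sv\ge\tr\big((2-\partial_1^2)^{-1}-(2-\partial_0^2)^{-1}\big)=\tfrac14 .
\]
On the other hand, $\tr\sv=\int_0^1\vartheta(s)\,\mathrm d\frac{s^\alpha}{1+s^\alpha}$ and $\vartheta\le\frac12$. So $\vartheta\to\frac12$ in measure on $(0,1)$, and $\theta\to\frac12$.

Now let $\alpha\to0$. Then $\sigma:=(1+\varrho)/2\to\frac12$. Put
\[
\sr:=\Big(2+\frac{\sa-1}\alpha\Big)^{-1},\qquad\sr_j:=\Big(2+\frac{\sa_j-1}\alpha\Big)^{-1},\qquad\sm:=\sigma\sr_1+(1-\sigma)\sr_0 .
\]
These operators have spectra in $[0,\frac12]$. For $u=\sr f$, inequality \eqref{e.convex} and completing the squares give
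\begin{align*}
\sr[f]=2\re\langle f,u\rangle-\sr^{-1}[u]
&\le\sm[f]-\sigma\,\sr_1^{-1}[u-\sr_1f]-(1-\sigma)\,\sr_0^{-1}[u-\sr_0f]\\
&\le\sm[f]-2\sigma(1-\sigma)\|\sr_1f-\sr_0f\|^2 .
\end{align*}
The operators $\sr_j$ converge strongly to $(2+\frac12\log(1-\partial_j^2))^{-1}$, and the two limits are different. Hence $\sr\le\sm$ and $\tr(\sm-\sr)\ge c_0$ for small $\alpha$, with an absolute constant $c_0\in(0,\frac12)$.

Let $\xi=\xi(\cdot\,;\sr,\sr_0)$ and $F(E):=\int_E^{1/2}(\frac\sigma2-\xi(E'))\dd E'$. By the invariance principle, $\xi(\cdot\,;\sr_1,\sr_0)=\frac12$ on $(0,\frac12)$. Since $\sr\le\sm=\sr_0+\sigma(\sr_1-\sr_0)$, the convexity stated in Section~\ref{ss.ssf} gives $F\ge0$ on $[0,\frac12]$. Also $F(0)=\tr(\sm-\sr)\ge c_0$ and $|F'|\le\frac12$. Thus $F\ge c_0/2$ on $[0,c_0]$.

Write $x=1/E-2$. By the invariance principle, $\xi(E)=\vartheta((1+\alpha x)^{-1/\alpha})$. So \eqref{e.theta} becomes
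\[
\theta=\int_0^{1/2}\xi(E)\,\mu(E)\dd E,\qquad\mu(E):=(d-1)(2+x)^2(1+\alpha x)^{-1-(d-1)/\alpha}.
\]
For $\alpha<1$, $\mu$ is an increasing probability density on $(0,\frac12)$ with $\mu(0+)=0$. Integration by parts gives
\[
\frac\sigma2-\theta=\int_0^{1/2}F(E)\mu'(E)\dd E\ge\frac{c_0}2\,\mu(c_0).
\]
The right-hand side has a positive limit as $\alpha\to0$. Therefore $\limsup\theta<\frac14$. \qed

\section{The boundary layer}\label{s.layer}

In this section we compare the Neumann operator with the Dirichlet Laplacian. The outcome is Proposition~\ref{p.reduction}, which replaces the difference of their resolvents by an operator of finite rank.

\subsection{Rescaling}

For small $h>0$ we let
\[
\Omega:=h^{-1}D,\qquad\delta(x):=\dist(x,\Omega^c),\qquad\omega:=(1+\delta)^{-2},
\]
\[
H:=H_\Omega,\qquad T:=(1+A_\Omega)^{-1},\qquad T_0:=g(H),\qquad V:=T-T_0 .
\]
By \eqref{e.navier}, $0\le V\le T\le1$. For compact $X\ge0$ and $E>0$ put
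\[
\xi_h(E;X):=h^{d-1}\big(\nn(E;T_0+X)-\nn(E;T_0)\big).
\]
By scaling, for $E=g(\kappa^2)$,
\begin{equation}\label{e.S}
\xi_h(E;V)=h^{d-1}S(\kappa/h),\qquad\text{where }S(k):=N(k^\alpha)-N_0(k)\ge0 .
\end{equation}

Fix a small $r_0>0$. The points of the layer $\{0<\delta<r_0/h\}$ are $x=h^{-1}q+r\bn(q)$ with $q\in\Sigma$ and $r=\delta(x)$, and $\mathrm dx=h^{1-d}(1+O(hr))\dd q\dd r$. Multiplying by the square root of this density, we identify $L^2$ of the layer unitarily with $L^2(\Sigma)\otimes L^2(0,r_0/h)$. In this way $f\otimes w$ denotes a function on $\Omega$, equal to zero outside the layer.

For an integer $L\ge1$ let $K_L:=\lceil L^{6/\alpha}\rceil$. Let $\pi_L$ be the orthogonal projection of $L^2(0,\infty)$ onto the functions which vanish on $(L,\infty)$ and are constant on each interval $(j/K_L,(j+1)/K_L)$. For $h<r_0/L$ define
\[
P_L:=\ind_{[0,K_L^2]}(-h^2\Delta_\Sigma),\qquad\Pi_L:=P_L\otimes\pi_L,\qquad Z_L:=\Pi_LV\Pi_L .
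\]
By Weyl's law on $\Sigma$, $\rank\Pi_L\le C(L)h^{1-d}$.

\subsection{Localization of the perturbation}

We first show that $V$ is very small on functions which oscillate far from the boundary.

\begin{lemma}\label{l.far}
Let $\ell$ be large and divide $\R^d$ into cubes of side $\ell^{3/4}$. If $f\in L^2(\Omega)$ vanishes where $\delta<\ell$ and is orthogonal on each cube to the polynomials of degree less than $28$, then $\|Vf\|\lesssim\ell^{-6}\|f\|$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{\delta\ge\ell/2\}$, $\chi=0$ on $\{\delta\le\ell/4\}$ and $|\nabla^j\chi|\lesssim\ell^{-j}$ for $j\le2$. Let $u=g(-\Delta)f$ on $\R^d$. We compare both $T_0f$ and $Tf$ with $\chi u$.

The derivatives of order $j$ of the Gaussian kernel are bounded by $C_j(|x|+\sqrt\tau)^{-d-j}$. Taylor's formula on each cube gives, for $j\le2$ and $x\in\R^d$ with $\delta(x)\le\ell/2$,
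\begin{equation}\label{e.taylor}
|\nabla^je^{\tau\Delta}f(x)|\lesssim\ell^{21}\int\big(|x-y|+\ell+\sqrt\tau\big)^{-d-28-j}|f(y)|\dd y .
\end{equation}
By Young's inequality, $\|[\Delta,\chi]e^{\tau\Delta}f\|\lesssim\ell^{19}(\ell+\sqrt\tau)^{-28}\|f\|$. Duhamel's formula then yields $\|e^{-\tau H}f-\chi e^{\tau\Delta}f\|\lesssim\ell^{-7}\|f\|$ uniformly in $\tau$. Since $g$ is a mixture of exponentials,
\begin{equation}\label{e.T0far}
\|T_0f-\chi u\|\lesssim\ell^{-7}\|f\| .
\end{equation}

Let $\phi(x)=\ell^{-d}(1+|x|/\ell)^{-d-\alpha}$. By \eqref{e.taylor}, the function $(1-\chi)u$ and its derivatives up to order two are bounded by $C\ell^{-7}\phi*|f|$. The function $\phi$ changes by a bounded factor on unit balls, and $\int_{|y|>1}\phi(x-y)|y|^{-d-\alpha}\dd y\lesssim\phi(x)$. Therefore
\[
e:=\big(1+(-\Delta)^{\alpha/2}\big)\big((1-\chi)u\big)\qquad\text{satisfies}\qquad|e|\lesssim\ell^{-7}\phi*|f| .
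\]
The function $\chi u\in H^\alpha(\R^d)$ has compact support in $\Omega$, and $(1+(-\Delta)^{\alpha/2})(\chi u)=f-e$. So for $\|v\|_\Omega<\infty$ we have $\langle\chi u,v\rangle_\Omega=\int_{\R^d}(f-e)\bar v$. With $Tf$ minimally extended, this gives
\[
\langle Tf-\chi u,v\rangle_\Omega=\int_{\R^d}e\,\bar v .
\]
The integral over $\Omega$ is at most $C\ell^{-7}\|f\|\|v\|_\Omega$. To estimate the rest, we use $\phi(z-y)\lesssim\ell^\alpha\nu(z,y)$, and $\nu(y,\Omega^c)\lesssim\ell^{-\alpha}$ on the support of $f$. By the Cauchy--Schwarz inequality and \eqref{e.onesided},
\[
\int_{\Omega^c}|ev|\lesssim\ell^{\alpha-7}\int_\Omega\int_{\Omega^c}|f(y)|\big(|v(y)|+|v(z)-v(y)|\big)\nu(y,z)\dd z\dd y\lesssim\ell^{\alpha/2-7}\|f\|\|v\|_\Omega .
\]
Hence $\|Tf-\chi u\|_\Omega\lesssim\ell^{-6}\|f\|$. Together with \eqref{e.T0far} this proves the lemma.
\end{proof}

\begin{lemma}\label{l.tight}
There is $C$ such that for every large $L$ and all sufficiently small $h$, the operator $V^{1/2}(1-\Pi_L)\omega^{-1}$ is the sum of an operator of rank at most $CL^{-1/2}h^{1-d}$ and an operator of norm at most $C/L$.
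\end{lemma}

\begin{proof}
We write $1-\Pi_L=\ind_{\{\delta\ge L\}}+(\ind_{\{\delta<L\}}-\Pi_L)$ and treat the two terms separately.

For $\ell=2^jL$, $j\ge0$, let $f_\ell=\ind_{\{\ell\le\delta<2\ell\}}\omega^{-1}f$, so that $\|f_\ell\|\lesssim\ell^2\|f\|$. The set $\{\ell\le\delta<2\ell\}$ meets at most $Ch^{1-d}\ell^{1-3d/4}\le Ch^{1-d}\ell^{-1/2}$ cubes of side $\ell^{3/4}$. This is where we use $d\ge2$. So all the $f_\ell$ satisfy the assumptions of Lemma~\ref{l.far} for $f$ in a closed subspace of codimension at most $CL^{-1/2}h^{1-d}$. On this subspace,
\[
\|V^{1/2}\ind_{\{\delta\ge L\}}\omega^{-1}f\|\le\sum_\ell\|V^{1/2}f_\ell\|\lesssim\sum_\ell\ell^{-3}\ell^2\|f\|\lesssim L^{-1}\|f\| .
\]

For the second term, let $K=K_L$ and let $v$ be the minimal extension of $T^{1/2}f$. Then $\|v\|_\Omega=\|f\|$. Let $v_K$ be the convolution of $v$ with a standard mollifier at scale $1/K$. For $x\in\Omega$,
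\[
|v(x)-v_K(x)|^2+K^{-2}|\nabla v_K(x)|^2\lesssim K^{-\alpha}\int_{\R^d}|v(x)-v(y)|^2\nu(x,y)\dd y .
\]
By \eqref{e.onesided}, $\|v-v_K\|_{L^2(\Omega)}+K^{-1}\|v_K\|_{H^1(\Omega)}\lesssim K^{-\alpha/2}\|f\|$. The spectral theorem on $\Sigma$ and the Poincar\'e inequality on intervals give $\|(\ind_{\{\delta<L\}}-\Pi_L)v_K\|\lesssim K^{-1}\|v_K\|_{H^1(\Omega)}$. So $\|(\ind_{\{\delta<L\}}-\Pi_L)T^{1/2}\|\lesssim K^{-\alpha/2}\le L^{-3}$. Since $V\le T$, the same holds with $V^{1/2}$ in place of $T^{1/2}$. We take adjoints and use $\omega^{-1}\le4L^2$ on $\{\delta<L\}$.
\end{proof}

\subsection{The resolvent near the boundary}

The following estimate concerns only the Laplacian. It holds at distance of order $h$ from the spectrum, where the resolvent itself has norm of order $1/h$.

\begin{lemma}\label{l.lap}
Let $\eps>0$. If $|\zeta|\le1/\eps$ and $\eps h\le\im\zeta\le h/\eps$, then
\[
\|\omega(H-\zeta)^{-1}\omega\|\le C(\eps),\qquad\|\omega(H-\zeta)^{-1}\|\le C(\eps)h^{-1/2}.
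\]
\end{lemma}

\begin{proof}
Let $(H-\zeta)u=\omega f$. Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and supported in $[0,r_0)$. Put
\[
a=\|\chi(h\delta)^{1/2}(1+\delta)^{-1}\nabla\delta\cdot\nabla u\|,\qquad b=\|\omega u\|,\qquad R=h\|u\|_{H^1(\Omega)}^2 .
\]
The imaginary and real parts of $\langle(H-\zeta)u,u\rangle$ give
\begin{equation}\label{e.energy}
R\lesssim\|f\|\,b .
\end{equation}
In the layer we have $\nabla^j\delta=O(h)$ for $2\le j\le4$. The divergence of $\chi(h\delta)(1+\delta)^{-3}|u|^2\nabla\delta$ has integral zero. Hence $3b^2\le2ab+CR$, and so
\begin{equation}\label{e.hardy}
b^2\le\tfrac49a^2+CR .
\end{equation}
Let $\varphi(x)=\int_0^{\delta(x)}\frac r{1+r}\chi(hr)\dd r$. Then $\nabla\varphi=0$ on $\partial\Omega$, and
\[
\nabla^2\varphi=\chi(h\delta)\,\omega\,\nabla\delta\otimes\nabla\delta+O(h),\qquad\Delta^2\varphi=6\omega^2+O(h).
\]
Integration by parts produces no boundary terms and gives
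\[
\re\big\langle(H-\re\zeta)u,\,2\nabla\varphi\cdot\nabla u+u\Delta\varphi\big\rangle
=2\int\nabla^2\varphi(\nabla u,\nabla\bar u)-\frac12\int|u|^2\Delta^2\varphi\ge2a^2-3b^2-CR .
\]
Since $(H-\re\zeta)u=\omega f+i(\im\zeta)u$, the left-hand side is at most $C\|f\|(a+b)+CR$. By \eqref{e.hardy} and \eqref{e.energy} we get $a^2+b^2\lesssim\|f\|(a+b)$. Thus $b\lesssim\|f\|$, which is the first estimate. Now \eqref{e.energy} gives $\|(H-\zeta)^{-1}\omega\|\lesssim h^{-1/2}$. The second estimate follows by taking the adjoint and the complex conjugate.
\end{proof}

To pass from $H$ to $T_0$, we note that $g$ is holomorphic near $(0,\infty)$ and $g'<0$. So for $\zeta$ in a complex neighbourhood of $(0,\infty)$,
\begin{equation}\label{e.pole}
\frac1{g(\zeta)-g(s)}=-\frac1{g'(\zeta)}\,\frac1{s-\zeta}+F_\zeta(s),\qquad s\ge0,
\end{equation}
where $\zeta\mapsto F_\zeta$ is continuous with values in $C[0,\infty]$.

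\subsection{Reduction to finite rank}

In the rest of the paper $I\subset(0,1)$ is a compact interval, and constants may depend on $I$. For $E=g(\kappa^2)\in I$ and $0<\eps<\frac12$, let $e_h(E,\eps)$ be $h^{d-1}$ times the number of eigenvalues of $H$ in $[\kappa^2-\eps h,\kappa^2+\eps h]$. By \eqref{e.seeley} and Fubini's theorem,
\begin{equation}\label{e.eh}
e_h(E,\eps)\le C,\qquad\int_Ie_h(E,\eps)\dd E\le C\eps .
\end{equation}
If $D$ is non-periodic, then by \eqref{e.ivrii},
\begin{equation}\label{e.eh2}
\limsup_{h\to0}e_h(E,\eps)\le C\eps .
\end{equation}

\begin{proposition}\label{p.reduction}
Let $0<\eps<\frac12$. For every large $L$, all sufficiently small $h$, and all $E\in I$,
\[
\xi_h\big(E;(1-\eps)Z_L\big)-\eps-2e_h(E,\eps)\le\xi_h(E;V)\le\xi_h\big(E;(1+\eps)Z_L\big)+\eps+2e_h(E,\eps).
\]
\end{proposition}

\begin{proof}
The functions $\xi_h$ are right-continuous in $E$ and $e_h$ is upper semicontinuous. So, after enlarging $I$ slightly, we may assume that $E$ is not an eigenvalue of $T_0$.

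Let $R=\omega(E-T_0)^{-1}\omega$. For real $x$ and $y>0$ we have
\[
\Big|\frac{\ind_{\{|x|>y\}}}x-\re\frac1{x-iy}\Big|\le\im\frac1{x-iy}.
\]
We use this with $x=H-\kappa^2$ and $y=\eps h$. By \eqref{e.pole} and Lemma~\ref{l.lap}, $R$ is the sum of an operator of rank at most $e_h(E,\eps)h^{1-d}$ and an operator of norm at most $C(\eps)$.

Put $Y=V^{1/2}\omega^{-1}$, $Y_L=V^{1/2}\Pi_L\omega^{-1}$, $M=YRY^*$ and $M_L=Y_LRY_L^*$. By \eqref{e.BS},
\[
\xi_h(E;V)=h^{d-1}\nn(1;M),\qquad\xi_h(E;\gamma Z_L)=h^{d-1}\nn(1/\gamma;M_L).
\]
Choose $L_0$ so that the rank in Lemma~\ref{l.tight} is at most $\frac\eps8h^{1-d}$ for $L\ge L_0$. Since $\|Y_{L_0}\|\le4L_0^2$, we see that modulo operators of such rank, $Y$ has norm at most $C(\eps)$ and $Y-Y_L$ has norm at most $C/L$. We have
\[
M-M_L=(Y-Y_L)RY^*+\big(Y-(Y-Y_L)\big)R(Y-Y_L)^* .
\]
So $M-M_L$ is the sum of an operator of rank at most $(\eps+2e_h(E,\eps))h^{1-d}$ and an operator of norm at most $C(\eps)/L$. For large $L$ this norm is below $\eps/2$. Since $1/(1+\eps)\le1-\eps/2$ and $1+\eps/2\le1/(1-\eps)$, the result follows from the min-max principle.
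\end{proof}

\section{Wave packets}\label{s.packets}

In this section we compute the traces of products of the operators introduced above. We do so by testing them on functions concentrated at a single point $\rho=(q,\eta)$.

\subsection{Symbols}

For a Schwartz function $\psi$ on $T_q\Sigma$ and $q'\in\Sigma$ let
\[
\phi_h^{\rho,\psi}(q')=h^{-(d-1)/4}e^{i\eta\cdot y/h}\psi(y/\sqrt h),
\]
where $y$ is the projection of $q'-q$ onto $T_q\Sigma$. We multiply this function by a fixed cutoff equal to $1$ near $q$. The family $f_h=\phi_h^{\rho,\psi}$ satisfies $\|f_h\|\to\|\psi\|$ and
\begin{equation}\label{e.quasi}
\|(h^2\Delta_\Sigma+|\eta|^2)f_h\|\to0,\qquad h\to0 .
\end{equation}
For bounded $r$, the Laplacian of $\Omega$ equals $\partial_r^2+h^2\Delta_\Sigma$ up to a second order operator in $\partial_r$ and $h\nabla_\Sigma$ with coefficients $O(h)$. Hence every bounded family $f_h$ with \eqref{e.quasi} satisfies
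\begin{equation}\label{e.action}
\big\|-\Delta(f_h\otimes w)-f_h\otimes(|\eta|^2w-w'')\big\|\to0,\qquad w\in C_c^\infty[0,\infty).
\end{equation}

The following device removes the error terms from our formulas. Fix a sequence $h\to0$ and a free ultrafilter on it. Bounded families $f_h\in L^2(h^{-1}D)$, with the inner product $\lim\langle f_h,f_h'\rangle$ taken along the ultrafilter and modulo null families, form a Hilbert space $\cH$. Every uniformly bounded family of operators acts on $\cH$. The map $\psi\otimes w\mapsto(\phi_h^{\rho,\psi}\otimes w)$ extends to an isometry
\[
I_\rho:L^2(T_q\Sigma)\otimes L^2(0,\infty)\to\cH .
\]
Let $\cH_\rho$ be its range. For $\rho\ne\rho'$ the spaces $\cH_\rho$ and $\cH_{\rho'}$ are orthogonal: either the base points differ, or the Riemann--Lebesgue lemma applies. We say that a family $X$ has the \emph{symbol} $\sx$ at $\rho$ if $XI_\rho=I_\rho(1\otimes\sx)$.

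\begin{lemma}\label{l.symbols}
Let $0<|\eta|\ne K_L$ and $F\in C[0,\infty]$. The operators $\Pi_L$, $F(H)$, $T$ and $V$ have at $\rho$ the symbols $\ind_{\{|\eta|<K_L\}}\pi_L$, $F(|\eta|^2-\partial_0^2)$, $\st(\eta)$ and $\sv(\eta)$, respectively.
\end{lemma}

\begin{proof}
For $\Pi_L$ we use \eqref{e.quasi}. The functions $w\in C_c^\infty[0,\infty)$ with $w(0)=0$ form a core for $\partial_0^2$. So \eqref{e.action} gives the claim for $F(s)=(1+s)^{-1}$, and the Weierstrass theorem extends it to all $F$. It remains to consider $T$.

Let $q=0$ and $\bn(q)=(0,\ldots,0,1)$. Let $B_1\subset B_2$ be the balls about $0$ with radii $R_1=h^{-2/3}$ and $R_2=h^{-3/4}$. There is a function $\varphi_h$ on $\R^{d-1}$ with Lipschitz constant $O(h^{1/4})$ such that $\Omega'=\{x_d>\varphi_h(x')\}$ coincides with $\Omega$ in $B_2$. Take $\chi:\R^d\to[0,1]$ supported in $B_1$, equal to $1$ on $\frac12B_1$, with Lipschitz constant $C/R_1$. Let $U,U'$ be $\Omega,\Omega'$ in either order. We use \eqref{e.onesided}, Minkowski's inequality and the identity
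\[
\chi(x)v(x)-\chi(y)v(y)=\chi(y)(v(x)-v(y))+v(x)(\chi(x)-\chi(y))
\]
to get $\E_U[\chi v]^{1/2}\le\E_U[v]^{1/2}+CR_1^{-\alpha/2}\|v\|_{L^2(U)}$. Since $U'\setminus U\subset B_2^c$,
\[
\E_{U'}[\chi v]\le\E_U[\chi v]+CR_2^{-\alpha}\int_{B_1}|v|^2 .
\]
Averaging $|v(y)|^2\le2|v(x)|^2+2|v(x)-v(y)|^2$ over $x\in U\cap B_1$, we see that $\int_{B_1}|v|^2\lesssim R_1^\alpha\|v\|_U^2$. Altogether, $\|\chi v\|_{U',\lambda}\le(1+o(1))\|v\|_{U,\lambda}$ uniformly in $v$, for each $\lambda>0$. By \eqref{e.var},
\[
\langle(\lambda+A_\Omega)^{-1}f,f\rangle=(1+o(1))\langle(\lambda+A_{\Omega'})^{-1}f,f\rangle
\]
for all $f$ supported in $\frac12B_1$. The map $\Phi(x)=(x',x_d+\varphi_h(x'))$ takes $\HH$ onto $\Omega'$, preserves the measure, and changes distances by a factor $1+o(1)$. By \eqref{e.var} again, we may replace $\Omega'$ by $\HH$ and $f$ by $f\circ\Phi$.

Now let $f$ represent $I_\rho\Psi$, where $\Psi$ is a finite sum of products $\psi\otimes w$ of smooth compactly supported functions. Then $f$ is supported in $\frac12B_1$. On its support $\bn=\bn(q)+O(\sqrt h)$, so the normal coordinates and those given by $\Phi$ differ by $O(\sqrt h)$. Therefore
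\[
f\circ\Phi(x)=h^{(d-1)/4}e^{i\eta\cdot x'}\Psi(\sqrt h\,x',x_d)+o(1)\quad\text{in }L^2(\HH).
\]
The tangential Fourier transform of this function concentrates at $\eta$. By the strong continuity of $(\lambda+\sa(\eta))^{-1}$ and polarization,
\[
I_\rho^*(\lambda+A_\Omega)^{-1}I_\rho=1\otimes(\lambda+\sa(\eta))^{-1},\qquad\lambda>0 .
\]
Taking the value and the derivative at $\lambda=1$, we get $I_\rho^*TI_\rho=1\otimes\st(\eta)$ and $I_\rho^*T^2I_\rho=1\otimes\st(\eta)^2$. Expanding the square now shows that $\|TI_\rho\Psi-I_\rho(1\otimes\st(\eta))\Psi\|^2=0$.
\end{proof}

\subsection{Propagation along the billiard}

Fix $\kappa>0$, $L$ with $K_L>\kappa$, and $\zeta=\kappa^2+\zeta_1h+O(h^2)$ with $\im\zeta_1>0$. Let
\[
G:=\ind_{\{\delta<L\}}(H-\zeta)^{-1}\ind_{\{\delta<L\}} .
\]
By Lemma~\ref{l.lap}, $G$ is uniformly bounded and obeys the following rule. Suppose that $u_h\in H^2(\Omega)\cap H_0^1(\Omega)$, $f_h$ is a bounded family supported in $\{\delta<L\}$, and
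\begin{equation}\label{e.rule}
(H-\zeta)u_h=f_h+\omega e_h'+e_h'',\qquad\|e_h'\|\to0,\quad\|e_h''\|=o(h^{1/2}).
\end{equation}
Then $Gf=\ind_{\{\delta<L\}}u$ in $\cH$.

For $|\eta|\ne\kappa$ let $\sigma=\sqrt{\kappa^2-|\eta|^2}$, with $\sigma>0$ or $\im\sigma>0$. Let $\sg(\eta)$ be the operator with the kernel
\[
\sigma^{-1}\sin\big(\sigma(r\wedge s)\big)e^{i\sigma(r\vee s)}\,\ind_{\{r,s<L\}} .
\]
Up to the cutoff, this is the outgoing Dirichlet Green function of $-\partial_r^2-\sigma^2$. The kernel is bounded by $L$. We fix $w_*\in C_c^\infty[0,1)$ with $w_*(0)=1$ and put $w_\sigma:=w_*''+\sigma^2w_*$. Then $\sg(\eta)w_\sigma=e^{i\sigma r}-w_*$ on $(0,L)$.

\begin{lemma}\label{l.beam}
Let $\rho_0=(q_0,\eta_0)$ and $\rho_1=(q_1,\eta_1)=\beta\rho_0$, with normal components $\sigma_0,\sigma_1>0$. For every Schwartz function $\psi_0$ there is a Schwartz function $\psi_1$ such that
\begin{equation}\label{e.flux}
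\sigma_1\|\psi_1\|^2=e^{-|q_1-q_0|\im\zeta_1/\kappa}\,\sigma_0\|\psi_0\|^2
\end{equation}
and
\[
\sum_{j=0,1}GI_{\rho_j}(\psi_j\otimes w_{\sigma_j})=\sum_{j=0,1}I_{\rho_j}\big(\psi_j\otimes\ind_{(0,L)}(e^{(-1)^ji\sigma_jr}-w_*)\big).
\]
\end{lemma}

\begin{proof}
Let $\tau_0=0$, $\tau_1=|q_1-q_0|$ and $e=(q_1-q_0)/\tau_1$, so that $\kappa e=\eta_j+(-1)^j\sigma_j\bn(q_j)$. For $x\in\Omega$ write $hx=q_0+\tau e+y$ with $y\perp e$. Let $\Psi(\tau,Y)$, $Y\perp e$, solve the Schr\"odinger equation $2i\kappa\partial_\tau\Psi+\Delta_Y\Psi=0$ with Schwartz initial data. The chord $[q_0,q_1]$ is transversal at both ends. So there is $\chi\in C_c^\infty(\R^d)$, supported in a thin neighbourhood of the chord and equal to $1$ near it, such that $|y|\ge c$ on $\overline D\cap\operatorname{supp}\nabla\chi$. Put
\[
b_h(x)=h^{(d-1)/4}\chi(hx)\,e^{i\sqrt\zeta\,\tau/h}\,\Psi(\tau,y/\sqrt h).
\]
The terms of $(\Delta+\zeta)b_h$ which contain derivatives of $\chi$ are $O(h^\infty)$ in $L^2(\Omega)$. The remaining ones are
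\[
h^{(d-1)/4}\chi\,e^{i\sqrt\zeta\,\tau/h}\big(2ih(\sqrt\zeta-\kappa)\partial_\tau\Psi+h^2\partial_\tau^2\Psi\big).
\]
The bracket is $O(h^2)$ and the beam has length $O(1/h)$ in $\Omega$. Hence $\|(\Delta+\zeta)b_h\|=O(h^{3/2})$.

In the layer $\{\delta<L\}$ the function $b_h$ consists of two pieces, near $q_0$ and near $q_1$. Write the points of $\Sigma$ near $q_j$ as $q=q_j+\sqrt h\,Y+hQ_j(Y)\bn(q_j)+O(h^{3/2}|Y|^3)$, where $Y\in T_{q_j}\Sigma$ and $Q_j$ is a quadratic form. At $x=h^{-1}q+r\bn(q)$, for fixed $Y$ and $r$,
\[
\frac{\kappa(\tau-\tau_j)}h=\frac{\eta_j\cdot Y}{\sqrt h}+(-1)^j\sigma_j\big(Q_j(Y)+r\big)+o(1),\qquad\frac y{\sqrt h}=PY+o(1).
\]
Here $P$ is the projection onto $e^\perp$. It maps $T_{q_j}\Sigma$ onto $e^\perp$ with Jacobian $\sigma_j/\kappa$. By dominated convergence, the $j$th piece of $\ind_{\{\delta<L\}}b_h$ represents $I_{\rho_j}(\psi_j\otimes\ind_{(0,L)}e^{(-1)^ji\sigma_jr})$, where
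\[
\psi_j(Y)=\Big(\lim e^{i\sqrt\zeta\,\tau_j/h}\Big)e^{(-1)^ji\sigma_jQ_j(Y)}\,\Psi(\tau_j,PY)
\]
and the limit is along the ultrafilter. We choose $\Psi(0,\cdot)$ so that $\psi_0$ is the given function. Since $\|\Psi(\tau,\cdot)\|$ is constant, \eqref{e.flux} follows.

Let $f_{h,j}$ be the two pieces of the boundary value $h^{(1-d)/2}b_h(q/h)$. As above, $\|f_{h,j}-\phi_h^{\rho_j,\psi_j}\|\to0$ along the ultrafilter. Each $f_{h,j}$ satisfies \eqref{e.quasi} with $\eta_j$. Indeed, its amplitude varies on the scale $\sqrt h$, and its phase $\kappa e\cdot q$ has the tangential gradient $\eta_j+O(|q-q_j|)$. The function
\[
u_h=b_h-f_{h,0}\otimes w_*-f_{h,1}\otimes w_*
\]
vanishes on $\partial\Omega$. By \eqref{e.action} it satisfies \eqref{e.rule} with $f_h=\sum_jf_{h,j}\otimes w_{\sigma_j}$. This completes the proof.
\end{proof}

We call $\rho=(q,\eta)$ \emph{regular} in two cases. The first is $\kappa<|\eta|\ne K_L$, and then we put $\cH_\rho^+=\{0\}$. The second is that $|\eta|<\kappa$, the points $\rho_j=(q_j,\eta_j)=\beta^j\rho$, $j\ge0$, are all defined and distinct, $\eta_j\ne0$, and $\limsup_j\sigma_j>0$. Then $\cH_\rho^+$ is the closed span of $\cH_{\rho_1},\cH_{\rho_2},\ldots$, and all the $\rho_j$ are regular. In both cases $\cH_\rho^+\perp\cH_\rho$. If $D$ is non-periodic, then a.e.\ $\rho$ is regular, by the Poincar\'e recurrence theorem.

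\begin{proposition}\label{p.triangular}
If $\rho$ is regular, then the range of $GI_\rho-I_\rho(1\otimes\sg(\eta))$ lies in $\cH_\rho^+$.
\end{proposition}

\begin{proof}
Denote this operator by $\mathcal R_\rho$. It suffices to apply it to $\psi\otimes w$, where $\psi$ is Schwartz and $w\in C_c^\infty(0,L)$. Let $u$ be the solution of $-u''-\sigma^2u=w$ on $(0,\infty)$ with $u(0)=0$ which is a multiple of $e^{i\sigma r}$ for large $r$. Thus $u=\sg(\eta)w$ on $(0,L)$.

If $|\eta|>\kappa$, then $u$ decays exponentially. We cut it off at a large $r$ and use \eqref{e.action} and Lemma~\ref{l.lap}. The error due to the cutoff is exponentially small, so $\mathcal R_\rho(\psi\otimes w)=0$.

Let $|\eta|<\kappa$. For a suitable constant $z$, the function $w_0=u-z(e^{i\sigma r}-w_*)$ belongs to $C_c^\infty[0,L)$ and vanishes at $0$, and $w=zw_\sigma-w_0''-\sigma^2w_0$. By \eqref{e.action} and \eqref{e.rule}, $\mathcal R_\rho$ annihilates $\psi\otimes(w_0''+\sigma^2w_0)$. So we only need to consider $\psi\otimes w_\sigma$.

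Starting from $\psi_0=\psi$, define $\psi_1,\psi_2,\ldots$ by Lemma~\ref{l.beam}, and put $x_j=\mathcal R_{\rho_j}(\psi_j\otimes w_{\sigma_j})$. The lemma gives $x_j+x_{j+1}\in\cH_{\rho_{j+1}}$. Hence $x_0-(-1)^jx_j\in\cH_\rho^+$ for all $j$. We have $\|x_j\|\le C\|\psi_j\|$ with $C$ independent of $j$. By the interior ball condition, $|q_{j+1}-q_j|\ge c\sigma_j$, so the trajectory has infinite length. By \eqref{e.flux}, $\sigma_j\|\psi_j\|^2\to0$. Since $\limsup\sigma_j>0$, a subsequence of $x_j$ tends to $0$. Thus $x_0\in\cH_\rho^+$.
\end{proof}

\subsection{Traces}

\begin{proposition}\label{p.trace}
Let $X$ be a finite product of the operators $\Pi_L$, $V$ and $F(H)$ with $F\in C[0,\infty]$. If $D$ is non-periodic, factors $G$ are also allowed. Let $\sx(\eta)$ be the corresponding product of symbols, with $\sg(\eta)$ in place of $G$. Then
\[
\lim_{h\to0}h^{d-1}\tr(\Pi_LX\Pi_L)=\frac{|\Sigma|}{(2\pi)^{d-1}}\int_{|\eta|<K_L}\tr\big(\pi_L\sx(\eta)\pi_L\big)\dd\eta .
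\]
\end{proposition}

\begin{proof}
Suppose first that factors $G$ occur, and let $\rho$ be regular. By Lemma~\ref{l.symbols} and Proposition~\ref{p.triangular}, each factor leaves $\cH_\rho^+$ invariant and acts on $\cH_\rho$ by its symbol, modulo $\cH_\rho^+$. So for a.e.\ $\rho$,
\begin{equation}\label{e.diag}
I_\rho^*\,\Pi_LX\Pi_L\,I_\rho=1\otimes\ind_{\{|\eta|<K_L\}}\pi_L\sx(\eta)\pi_L .
\end{equation}
Without factors $G$ this follows from Lemma~\ref{l.symbols} alone. Neither the exceptional set nor the right-hand side depends on the sequence and the ultrafilter. So \eqref{e.diag} describes true limits as $h\to0$.

Fix a radial $\psi\in C_c^\infty(\R^{d-1})$ with $\|\psi\|=1$ and write $\phi_\rho=\phi_h^{\rho,\psi}$. By Plancherel's theorem in $\eta$, followed by integration in $q$, the operator $(2\pi h)^{1-d}\int\langle\cdot,\phi_\rho\rangle\phi_\rho\dd\rho$ on $L^2(\Sigma)$ is the multiplication by a function which tends to $1$ uniformly. Let $w_1,\ldots,w_n$ be an orthonormal basis of the range of $\pi_L$. Since $\|\Pi_LX\Pi_L\|_1=O(h^{1-d})$,
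\[
h^{d-1}\tr(\Pi_LX\Pi_L)=(2\pi)^{1-d}\int\sum_{i=1}^n\big\langle\Pi_LX\Pi_L(\phi_\rho\otimes w_i),\phi_\rho\otimes w_i\big\rangle\dd\rho+o(1).
\]
By \eqref{e.diag} the integrand converges a.e.\ to $\ind_{\{|\eta|<K_L\}}\tr(\pi_L\sx(\eta)\pi_L)$. It is bounded by $C\|P_L\phi_\rho\|^2$. The functions $\|P_L\phi_\rho\|^2$ converge a.e.\ to $\ind_{\{|\eta|<K_L\}}$. Their integrals equal $(1+o(1))(2\pi h)^{d-1}\rank P_L$, and by Weyl's law on $\Sigma$ these converge to the integral of the limit. The generalized dominated convergence theorem ends the proof.
\end{proof}

\section{Eigenvalue asymptotics}\label{s.asym}

In this section we find the limit of $\xi_h$, first for the perturbations $Z_L$ and then for $V$. We always take $L$ so large that $K_L>\kappa$ for all $E\in I$.

\subsection{Perturbations of finite rank}

For $0<\gamma\le2$ let
\[
b_L(E,\gamma):=\frac{|\Sigma|}{(2\pi)^{d-1}}\int_{|\eta|<K_L}\xi\big(E;\st_0(\eta)+\gamma\pi_L\sv(\eta)\pi_L,\st_0(\eta)\big)\dd\eta,
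\]
and put $b(E):=\theta W_{d-1}|\Sigma|\kappa^{d-1}$.

\begin{lemma}\label{l.weak}
As $h\to0$, the functions $\xi_h(\cdot\,;\gamma Z_L)$ are bounded by $C(L)$ and converge weakly to $b_L(\cdot,\gamma)$. Moreover,
\[
\limsup_{L\to\infty}\int_I|b_L(E,\gamma)-b(E)|\dd E\le C|\gamma-1| .
\]
\end{lemma}

\begin{proof}
The functions are supported in $[0,3]$ and bounded by $h^{d-1}\rank\Pi_L$. So it suffices to check the convergence of moments. For $n\ge1$,
\[
n\int_0^\infty E^{n-1}\xi_h(E;\gamma Z_L)\dd E=h^{d-1}\tr\big((T_0+\gamma Z_L)^n-T_0^n\big).
\]
Every term of the expansion contains the factor $Z_L=\Pi_LV\Pi_L$. By cyclicity of the trace, Proposition~\ref{p.trace} applies and gives the corresponding moment of $b_L$.

By Lemma~\ref{l.shift}, $b(E)=(2\pi)^{1-d}|\Sigma|\int\xi(E;\st(\eta),\st_0(\eta))\dd\eta$. All the operators in this formula and in the definition of $b_L$ have norm at most $3g(|\eta|^2)$. So only a fixed ball $|\eta|\le R$ contributes for $E\in I$. For large $L$,
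\[
\int_I|b_L(E,\gamma)-b(E)|\dd E\lesssim\int_{|\eta|\le R}\|\gamma\pi_L\sv(\eta)\pi_L-\sv(\eta)\|_1\dd\eta .
\]
Since $\pi_L\to1$ strongly and $\|\sv(\eta)\|_1\le\frac12$, the result follows by dominated convergence.
\end{proof}

The next lemma gives information at a single energy.

\begin{lemma}\label{l.pointwise}
If $D$ is non-periodic, $E\in I$ and $0<\gamma<\gamma'$, then
\[
\limsup_{h\to0}\xi_h(E;\gamma Z_L)\le\liminf_{h\to0}\xi_h(E;\gamma'Z_L).
\]
\end{lemma}

\begin{proof}
Write $Z=Z_L$. For $x\in\R$ and $y>0$ let $z=E+h(x-iy)$, and consider
\[
M=Z^{1/2}(z-T_0)^{-1}Z^{1/2}
\]
on the range of $\Pi_L$. We have $z=g(\zeta)$ with $\zeta=\kappa^2+h(x-iy)/g'(\kappa^2)+O(h^2)$, and $g'(\kappa^2)<0$. By \eqref{e.pole},
\[
\Pi_L(z-T_0)^{-1}\Pi_L=\Pi_L\big(|g'(\kappa^2)|^{-1}G+F_{\kappa^2}(H)\big)\Pi_L+o(1)
\]
in norm. Hence $M$ is uniformly bounded. By Proposition~\ref{p.trace}, the numbers $h^{d-1}\tr M^n$ converge for each $n\ge0$. The limits do not depend on $x$ and $y$, because $\sg(\eta)$ does not.

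Since $\im M\ge0$, the eigenvalues $m_j$ of $M$, repeated according to algebraic multiplicity, lie in the closed upper half-plane. Let $\mu_h$ be $h^{d-1}$ times the sum of the harmonic measures of the upper half-plane at the points $m_j$. For real $m_j$ we mean the Dirac mass. Then
\[
\int_\R e^{i\tau s}\mu_h(\mathrm ds)=h^{d-1}\sum_je^{i\tau m_j}=h^{d-1}\tr e^{i\tau M},\qquad\tau\ge0 .
\]
The right-hand side converges locally uniformly in $\tau$. By L\'evy's continuity theorem, $\mu_h$ converges weakly to a finite measure $\mu$ which does not depend on $x$ and $y$.

Choose $s\in(1/\gamma',1/\gamma)$ with $\mu(\{s\})=0$. For the pair $T_0+Z/s$, $T_0$, the determinant in \eqref{e.krein} is $\prod_j(1-m_j/s)$. No $m_j$ is real and nonzero, since $\im\langle Mf,f\rangle=0$ implies $Z^{1/2}f=0$. So $\sum_j\arg(1-m_j/s)$, with arguments in $(-\pi,0]$, is continuous for $\im z<0$ and vanishes at infinity. It therefore equals the imaginary part of the exponent in \eqref{e.krein}. The harmonic measure of $(s,\infty)$ at $m$ is $-\pi^{-1}\arg(1-m/s)$. We conclude that
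\begin{equation}\label{e.poisson}
\frac1\pi\int_0^\infty\frac{hy\,\xi_h(E';Z/s)}{(E'-E-hx)^2+h^2y^2}\dd E'=\mu_h((s,\infty))\to\mu((s,\infty)),\qquad h\to0 .
\end{equation}

Let $0<x<1$ and $y=x^2$. For $E\le E'\le E+2hx$, the monotonicity of $\nn(\cdot\,;T_0+Z/s)$ and \eqref{e.ivrii} give
\[
\xi_h(E';Z/s)\le\xi_h(E;Z/s)+h^{d-1}\big(\nn(E;T_0)-\nn(E+2hx;T_0)\big)\le\xi_h(E;Z/s)+Cx+o(1).
\]
The Poisson kernel in \eqref{e.poisson} has mass at most $x$ outside this interval, and $0\le\xi_h\le C(L)$. Hence $\mu((s,\infty))\le\liminf\xi_h(E;Z/s)+C(L)x$. Replacing $x$ by $-x$ and using the interval $[E-2hx,E]$, we similarly get $\mu((s,\infty))\ge\limsup\xi_h(E;Z/s)-C(L)x$. Letting $x\to0$, we see that $\xi_h(E;Z/s)$ converges. The lemma follows, because $\gamma Z\le Z/s\le\gamma'Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.all}}\label{ss.all}

Apply Proposition~\ref{p.reduction} with $\eps=\frac14$ and one fixed $L$. By \eqref{e.eh} and the bound on $\rank\Pi_L$, we get $\xi_h(E;V)\le C$ for small $h$. In view of \eqref{e.S}, this means that $0\le S(k)\lesssim k^{d-1}$ for large $k$. Together with \eqref{e.seeley} this proves the first assertion.

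Let $\varphi:I\to[0,1]$ be measurable. We integrate the inequalities of Proposition~\ref{p.reduction} against $\varphi$, use \eqref{e.eh} and Lemma~\ref{l.weak}, and let $h\to0$ and then $L\to\infty$. This gives
\[
\limsup_{h\to0}\Big|\int_I\big(\xi_h(E;V)-b(E)\big)\varphi(E)\dd E\Big|\le C\eps .
\]
Since $\eps$ and $I$ are arbitrary, $h^{d-1}S(\kappa/h)\to\theta W_{d-1}|\Sigma|\kappa^{d-1}$ weakly on compact subsets of $(0,\infty)$.

By \eqref{e.seeley}, the functions $h^{d-1}N_0(\kappa/h)-h^{-1}W_d|D|\kappa^d$ are bounded by $C(1+\kappa)^{d-1}$. By \eqref{e.heat} they converge to $-\frac14W_{d-1}|\Sigma|\kappa^{d-1}$ when tested against $\kappa e^{-\tau\kappa^2}$, $\tau>0$. The uniqueness of the Laplace transform shows that they converge weakly.

Adding the two limits and recalling that $\B=\theta-\frac14$, we find that the functions $h^{d-1}(N-\mathcal W)((\kappa/h)^\alpha)$ tend weakly to zero. They are bounded by $C(1+\kappa)^{d-1}$. So we may test them against the integrable function $\ind_{\{\kappa<1\}}(1-\kappa^\alpha)^{p-1}\kappa^{\alpha-1}$. With $\lambda=h^{-\alpha}$ this is the second assertion. \qed

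\subsection{Proof of Theorem~\ref{t.main}}

Let $\overline S$ and $\underline S$ be the upper and the lower limit of $k^{1-d}S(k)$ as $k\to\infty$. By \eqref{e.S}, $\limsup_{h\to0}\xi_h(E;V)=\overline S\kappa^{d-1}$ for every $E\in I$. Let $0<\eps<\frac12$ and let $L$ be large. By Proposition~\ref{p.reduction}, \eqref{e.eh2} and Lemma~\ref{l.pointwise},
\[
\overline S\kappa^{d-1}\le\limsup_{h\to0}\xi_h\big(E;(1+\eps)Z_L\big)+C\eps\le\liminf_{n\to\infty}\xi_{1/n}\big(E;(1+2\eps)Z_L\big)+C\eps,
\]
where $C$ does not depend on $\eps$ and $L$. We integrate over $I$. By Fatou's lemma and Lemma~\ref{l.weak},
\[
\overline S\int_I\kappa^{d-1}\dd E\le\int_Ib_L(E,1+2\eps)\dd E+C\eps .
\]
Letting $L\to\infty$ and then $\eps\to0$, we get $\overline S\le\theta W_{d-1}|\Sigma|$. In the same way,
\[
\underline S\kappa^{d-1}\ge\limsup_{n\to\infty}\xi_{1/n}\big(E;(1-2\eps)Z_L\big)-C\eps .
\]
The functions on the right are bounded for fixed $L$, so the reverse Fatou lemma gives $\underline S\ge\theta W_{d-1}|\Sigma|$. We have proved that
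\[
N(k^\alpha)=N_0(k)+\theta W_{d-1}|\Sigma|k^{d-1}+o(k^{d-1}).
\]
The theorem now follows from \eqref{e.ivrii} and \eqref{e.theta}. \qed

\end{document}
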